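\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Partial Regularity for Unbounded Solutions of\\ Reaction-Cross-Diffusion Systems with Entropy Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a partial regularity theorem for reaction-cross-diffusion systems with Boltzmann entropy that needs neither a bound on the solution nor a growth condition on the reactions. In every space dimension $d$, each renormalized solution is classical, up to the boundary, outside a closed set of parabolic Hausdorff dimension at most $d$. If the reactions dissipate the entropy, the solution is classical everywhere and uniformly bounded after a finite time. For constant diagonal diffusion and reactions of order $p$, the singular set has dimension at most $d-2/(p-1)$, the value predicted by scaling. These results apply to the global solutions constructed by Fischer for complex balanced chemical networks of any order, and to those constructed by Chen and J\"ungel for the Shigesada--Kawasaki--Teramoto model with any number of species. The proofs use entropies that are adapted to the local state of the solution on a bounded set of densities and are glued to the exact Boltzmann entropy at infinity.
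\end{abstract}

\section{Introduction}

This paper concerns the regularity of possibly unbounded solutions of the system
\begin{equation}\label{system}
\partial_t u-\nabla\cdot (A(u)\nabla u)=f(u)\quad\text{in }\Omega\times(0,\infty),\qquad
A(u)\nabla u\cdot\nu=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $u=(u_1,\dots,u_n)$ is a vector of nonnegative densities, and $\Omega\subset\R^d$, $d\ge1$, is a smooth bounded connected domain. With diagonal $A$, \eqref{system} describes a network of chemical reactions. With non-diagonal $A$, it describes populations that avoid each other.

For large data, the basic estimate for \eqref{system} comes from the Boltzmann entropy
\begin{equation}\label{entropy}
h(y)=\sum_{i=1}^n h_i(y_i),\qquad h_i(s)=\pi_i\big(s(\log s+\mu_i-1)+e^{-\mu_i}\big)\ge0,
\end{equation}
where $\pi_i>0$ and $\mu_i\in\R$. Formally,
\begin{equation}\label{formal}
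\frac{d}{dt}\int_\Omega h(u)+\int_\Omega\nabla u:h''(u)A(u)\nabla u=\int_\Omega h'(u)\cdot f(u),
\end{equation}
and the system has an \emph{entropy structure} if $h''A$ is positive definite and $h'\cdot f$ is controlled from above \cite{J}. The identity \eqref{formal} gives no $L^\infty$ bound. For reactions of high order it does not even give an $L^1$ bound for $f(u)$. The global solutions known in general are therefore \emph{renormalized} solutions \cite{F1,CJ1}, for which only truncations of $u$ satisfy an equation.

Braukhoff, Raithel and Zamponi \cite{BRZ} showed that an entropy structure implies partial regularity. They extended the theory of Giaquinta and Struwe \cite{GS} by gluing the entropy to a quadratic function near vacuum. For \emph{bounded} weak solutions they obtained interior H\"older continuity outside a closed set of parabolic dimension less than $d$. As they point out, boundedness is the weakness of this theory for systems without a volume-filling constraint. For population models with three or more species it is not known in general. For chemical networks it is the whole regularity problem, since bounded solutions are smooth by linear theory.

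We remove the boundedness assumption and allow the reactions to grow arbitrarily fast. The outcome is a counterpart for \eqref{system} of two facts about the Navier--Stokes equations: the singular set is small \cite{CKN}, and it is empty at large times \cite{Leray}. The obstacle is that the functions normally used to localize the entropy destroy the sign of $h'\cdot f$, which is all that is known about $f$ at large densities. We use functions that agree exactly with $h$ as soon as \emph{one} species is large.

Several ingredients come from earlier work. The modification of the entropy near vacuum is from \cite{BRZ}. A slowly varying cut-off in the relative entropy was introduced by Fischer \cite{F2} to prove weak-strong uniqueness, and was carried over to cross-diffusion in \cite{CJ2}. De Giorgi's method was combined with the entropy by Goudon and Vasseur \cite{GV}, and the compactness method for excess decay goes back to \cite{GM,GG}. We do not decide whether singularities actually occur.

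\subsection{Overview}
Section \ref{results} states the results for the two models. Section \ref{strategy} gives the structural conditions, the glued entropies and the general theorems. The properties of the glued entropy are verified in Section \ref{sec_glued}, and the results for the models are deduced in Section \ref{sec_examples}. Sections \ref{sec_cacc}--\ref{sec_eps} prove the $\epsilon$-regularity criterion. Section \ref{sec_sing} estimates the singular set and treats large times, and Section \ref{sec_DG} improves the estimate for polynomial reactions.

\subsection{Notation}
We set $\Lambda=\overline\Omega\times(0,\infty)$ and, for $y\in[0,\infty)^n$,
\[
\br y=1+\sum_i y_i,\qquad \ell=\ell(y)=1+\log\br y .
\]
Then $1+h(y)$ is comparable to $\ell\br y$. For $z_0=(x_0,t_0)\in\Lambda$ we write
\[
\Omega_r=\Omega\cap B_r(x_0),\qquad \Gamma_r=(t_0-r^2,t_0+r^2),\qquad \Cc_r=\Cc_r(z_0)=\Omega_r\times\Gamma_r .
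\]
Radii always satisfy $r<\min\{r_\Omega,\sqrt{t_0}\}$, where $r_\Omega\le1/2$ is so small that each $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$. The Poincar\'e and Sobolev inequalities then hold on $\Omega_r$ with uniform scale-invariant constants. With $\theta=1/(d+1)$, H\"older's inequality and the embedding $H^1\subset L^{2/(1-\theta)}$ give, for $m\ge0$,
\begin{equation}\label{sobolev}
\fint_{\Cc_r}G^2m^\theta\lesssim\Big(\esssup_{\Gamma_r}\fint_{\Omega_r}m\Big)^\theta\fint_{\Cc_r}\big(G^2+r^2|\nabla G|^2\big).
\end{equation}
The analogous inequality holds on $\Omega$ times an interval.

H\"older spaces, Hausdorff measures $H^k$ and the dimension $\dim$ in space-time refer to the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$, so that $\dim\Lambda=d+2$. Constants implicit in $\lesssim$ depend on $\Omega,A,f,h$, and on the parameter $M$ where one has been fixed.

We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Since $1-\chi\ge0$ has a bounded second derivative,
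\begin{equation}\label{glaeser}
|\chi'|\lesssim\sqrt{1-\chi}.
\end{equation}
We also fix $\eta\in C_c^\infty(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$, put $\eta_r=\eta((\cdot-x_0)/r)$, and use the weighted means
\[
[v]_r(t)=\int_\Omega v(\cdot,t)\,\eta_r\Big/\int_\Omega\eta_r .
\]

\section{Main results}\label{results}

Let $\sigma\in[0,1]$ denote the growth exponent of $A$. It is $0$ in Example \ref{ex_RD} and $1$ in Example \ref{ex_SKT}. The entropy dissipation controls the density
\[
\Ii=4\sum_{i=1}^n|\nabla\sqrt{u_i}|^2+\br u^{\sigma-1}|\nabla u|^2 .
\]
We call $\phi\in C^\infty([0,\infty)^n)$ \emph{admissible} if $\phi'$ has compact support.

\begin{definition}[Renormalized solution]\label{def_sol}
A renormalized solution of \eqref{system} is a function $u:\Omega\times(0,\infty)\to[0,\infty)^n$ such that $u\in L^\infty(0,T;L^1(\Omega))$, $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ and $\Ii\in L^1(\Omega\times(0,T))$ for all $T$, and
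\begin{equation}\label{renorm}
\partial_t\phi(u)-\nabla\cdot\big(\phi'(u)\cdot A(u)\nabla u\big)+\nabla u:\phi''(u)A(u)\nabla u=\phi'(u)\cdot f(u)
\end{equation}
for every admissible $\phi$.
\end{definition}

Here and below, differential identities and inequalities are tested with functions in $C_c^\infty(\Lambda)$. These need not vanish on $\partial\Omega$, which encodes the boundary condition. This is the notion of \cite{F1,CJ1} without the initial condition, which plays no role for us.

The \emph{singular set} $\Sigma$ consists of those points of $\Lambda$ that have no relative neighborhood in which $u$ agrees a.e.\ with a classical solution of \eqref{system}. It is relatively closed. If $f$ is smooth, then $u$ is $C^\infty$ on $\Lambda\setminus\Sigma$.

\subsection{Results for reaction-diffusion systems}

\begin{example}[Entropy-dissipating reaction-diffusion systems]\label{ex_RD}
Let $D_1,\dots,D_n>0$ and consider
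\begin{equation}\label{RD}
\partial_tu_i-D_i\Delta u_i=f_i(u),\qquad i=1,\dots,n,
\end{equation}
where $f$ is locally Lipschitz on $[0,\infty)^n$ and, for some $\mu\in\R^n$,
\begin{equation}\label{RD_entropy}
\sum_i f_i(y)(\log y_i+\mu_i)\le0\qquad\text{for all }y\in(0,\infty)^n.
\end{equation}
\end{example}

Condition \eqref{RD_entropy} holds for every mass-action network with a positive complex balanced equilibrium \cite{HJ}. In particular it holds for every single reversible reaction
\[
\alpha_1X_1+\dots+\alpha_nX_n\rightleftharpoons\beta_1X_1+\dots+\beta_nX_n,
\]
for which $f$ is a polynomial of degree $p=\max\{\sum\alpha_i,\sum\beta_i\}$.

Global regularity for \eqref{RD} is a long-standing problem; see the survey \cite{P}. Goudon and Vasseur \cite{GV} proved it for cubic reactions in one dimension and quadratic reactions in two, and estimated the singular set for quadratic reactions in higher dimensions. The quadratic case was later settled in all dimensions \cite{CGV,So,FMT}. Reactions of higher order can be handled under additional assumptions, for instance when the $D_i$ are close to each other \cite{CDF}.

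In general, Fischer \cite{F1} proved that a global renormalized solution exists for all initial data of finite entropy. It coincides with the strong solution while the latter exists \cite{F2}. For complex balanced networks without boundary equilibria it converges to equilibrium in $L^1$ \cite{FT}. To our knowledge, for reactions of arbitrary order it was not known whether such a solution is bounded on any open set once the strong solution has ceased to exist.

\begin{theorem}\label{thm_RD}
Let $u$ be any renormalized solution of the system in Example \ref{ex_RD}.
\begin{enumerate}[label=(\roman*)]
\item The singular set satisfies $\dim\Sigma\le d$.
\item If $|f(y)|\le C\br y^p$ for some $p>1$, then
\[
\dim\Sigma\le d-\frac{2}{p-1},
\]
and $\Sigma$ is empty when this number is negative.
\item There is $T_*<\infty$ such that $u$ is a bounded classical solution on $\overline\Omega\times(T_*,\infty)$. Moreover $\|u(t)-\fint_\Omega u(t)\|_{L^\infty(\Omega)}\to0$ as $t\to\infty$.
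\end{enumerate}
\end{theorem}

No mass conservation, smallness, or condition on the $D_i$ or the equilibria is required. The exponent in (ii) is dictated by scaling: $r^{-d+2/(p-1)}\int_{\Cc_r}|\nabla\sqrt u|^2$ is invariant under $u\mapsto r^{2/(p-1)}u(rx,r^2t)$. It thus corresponds to the exponent one in \cite{CKN}. By projection, the set of singular times has Euclidean Hausdorff dimension at most $d/2-1/(p-1)$. Hence, for $d\le2$ and any complex balanced network, $u$ is smooth on all of $\overline\Omega$ for an open set of times of full measure.

\subsection{Results for cross-diffusion systems}

\begin{example}[Shigesada--Kawasaki--Teramoto model with $n$ species]\label{ex_SKT}
Consider
\begin{equation}\label{SKT}
\partial_tu_i-\Delta\Big(u_i\Big(a_{i0}+\sum_{j=1}^na_{ij}u_j\Big)\Big)=f_i(u),\qquad i=1,\dots,n,
\end{equation}
with $a_{i0}>0$ and $a_{ij}\ge0$. Assume that, for some weights $\pi_i>0$,
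\begin{equation}\label{SKT_cond}
4\pi_ia_{ii}>\sum_{j\ne i}\big(\sqrt{\pi_ia_{ij}}-\sqrt{\pi_ja_{ji}}\big)^2,\qquad i=1,\dots,n.
\end{equation}
Assume also that $f$ is locally Lipschitz and that $h'\cdot f\le C_f(1+h)$ for some $C_f\ge0$ and an entropy \eqref{entropy} with these weights.
\end{example}

Condition \eqref{SKT_cond} contains two standard cases of the existence theory \cite{CDJ,CJ1}. One is detailed balance, $\pi_ia_{ij}=\pi_ja_{ji}$, with arbitrarily small self-diffusion $a_{ii}>0$. The other is weak cross-diffusion, which is \eqref{SKT_cond} with $\pi_i=1$. In these two cases, and for $C_f=0$, Chen and J\"ungel \cite{CJ1} constructed global renormalized solutions for all data of finite entropy. We allow $C_f>0$ so that renormalized solutions with competitive Lotka--Volterra reactions are covered as well.

For $n=2$, partial regularity of bounded solutions is \cite[Theorem 3]{BRZ}. Global classical solutions for $n=2$ with Lotka--Volterra reactions were recently obtained by Bai, Guo and Zhou \cite{BGZ}, using a construction in the two-dimensional state plane. The next theorem holds for every $n$.

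\begin{theorem}\label{thm_SKT}
Every renormalized solution of the system in Example \ref{ex_SKT} satisfies $\dim\Sigma\le d$. If $C_f=0$, then it also satisfies conclusion (iii) of Theorem \ref{thm_RD}.
\end{theorem}

\section{Our strategy}\label{strategy}

\subsection{Conditions on the system}
From now on we assume the following, for some $\sigma\in[0,1]$ and all $y\in(0,\infty)^n$, $\rho\in\R^n$.
\begin{itemize}[leftmargin=.6in]
\item[\textbf{(H1)}] $A$ is smooth on $[0,\infty)^n$, $|A_{ii}(y)|\le C\br y^\sigma$, and $|A_{ij}(y)|\le Cy_i\br y^{\sigma-1}$ for $i\ne j$.
\item[\textbf{(H2)}] There is $c>0$ such that $\rho\cdot h''(y)A(y)\rho\ge cN(y,\rho)$, where
\[
N(y,\rho)=\sum_i\frac{\rho_i^2}{y_i}+\br y^{\sigma-1}|\rho|^2 .
\]
\item[\textbf{(H3)}] $f$ is locally Lipschitz on $[0,\infty)^n$ and $h'(y)\cdot f(y)\le C_f(1+h(y))$ with $C_f\ge0$.
\end{itemize}
When a quadratic form in $\rho$ is evaluated at $\nabla u$, we sum over the $d$ partial derivatives. Thus $\Ii=N(u,\nabla u)$.

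We record a consequence of (H1). If $a\ge1$ and $|v_i|\le a+y_i^{-1/2}$ for all $i$, then
\begin{equation}\label{vector}
|v\cdot\rho|+\br y^{-\sigma}|v\cdot A(y)\rho|\lesssim a|\rho|+\sum_i\frac{|\rho_i|}{\sqrt{y_i}} .
\end{equation}
Since $|h_i'(y_i)|\lesssim\ell+y_i^{-1/2}$ and $\sigma\le1$, it follows that
\begin{equation}\label{flux}
|h'\cdot\rho|\lesssim\ell\br y^{\frac{1-\sigma}2}N^{1/2},\qquad
|h'\cdot A\rho|\lesssim\ell\br y^{\frac{1+\sigma}2}N^{1/2}.
\end{equation}
We set
\[
q=1+\sigma+\theta,\qquad \Psi(s)=\begin{cases}s^2,&0\le s\le1,\\ s^q,&s>1.\end{cases}
\]
Applying \eqref{sobolev} on $\Omega$ with $G=\br u^{(1+\sigma)/2}$ and $m=\br u$ shows that every renormalized solution lies in $L^q(\Omega\times(0,T))$. In particular $h(u)$ and the entropy flux $h'(u)\cdot A(u)\nabla u$ are integrable.

\subsection{Construction of entropies glued at infinity}
To measure the distance of $u$ from a state $b$, we need a function $H$ that vanishes quadratically at $b$ and for which $H''A$ is positive. The relative entropy has these properties when all $b_i>0$, but it produces the term $-h'(b)\cdot f(u)$, which need not be integrable. Changing each $h_i$ separately on a bounded interval does not help, because $f_i(u)$ can be huge where $u_i$ is small and another species is large. We therefore use
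\begin{equation}\label{glue}
H=\xi g+(1-\xi)h,\qquad g\in C^\infty([0,\infty)^n),\quad \xi\in C_c^\infty([0,\infty)^n;[0,1]).
\end{equation}
With $k=g-h$ we have
\begin{equation}\label{derivs}
H'=\xi g'+(1-\xi)h'+k\xi',\qquad
H''=\xi g''+(1-\xi)h''+\big(\xi'\otimes k'+k'\otimes\xi'+k\xi''\big).
\end{equation}
By (H3),
\begin{equation}\label{defF}
H'\cdot f\le F:=(\xi g'+k\xi')\cdot f+(1-\xi)C_f(1+h).
\end{equation}
The function $F$ involves $f$ only on the compact support of $\xi$. The price is the bracket in \eqref{derivs}, which must be absorbed by the dissipation.

For our first choice of $g$ and $\xi$, let $h_\epsilon(y)=h(y_1+\epsilon,\dots,y_n+\epsilon)$. This shift serves the purpose of the gluing at vacuum in \cite{BRZ}. For $b\in[0,\infty)^n$ and $L\ge e$, let $H_b$ and $F_b$ be given by \eqref{glue} and \eqref{defF} with
\begin{equation}\label{choice}
g(y)=h_\epsilon(y)-h_\epsilon(b)-h_\epsilon'(b)\cdot(y-b),\qquad \xi(y)=\chi\Big(\frac{\log\br y}{\log L}\Big).
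\end{equation}

\begin{prop}[Properties of the glued entropy]\label{prop_glued}
There is $\epsilon>0$ such that
\begin{equation}\label{shift}
\rho\cdot h_\epsilon''(y)A(y)\rho\gtrsim\br y^{\sigma-1}|\rho|^2\qquad\text{for all }y\in[0,\infty)^n .
\end{equation}
For every $M\ge1$ there is $L$ such that the following holds whenever $|b|\le M$. With $w=|y-b|$ and $N_\xi=\br y^{\sigma-1}|\rho|^2+(1-\xi)\sum_i\rho_i^2/y_i$, we have on $(0,\infty)^n$
\begin{itemize}[leftmargin=.6in]
\item[\textbf{(C1)}] $\rho\cdot H_b''A\rho\gtrsim N_\xi$;
\item[\textbf{(C2)}] $\min\{w^2,\ell w\}\lesssim H_b\lesssim\Psi(w)$ and $|H_b'\cdot A\rho|^2\lesssim\Psi(w)N_\xi$;
\item[\textbf{(C3)}] $F_b\lesssim\min\{w,1\}+\Psi(w)$.
\end{itemize}
\end{prop}

\subsection{Main partial regularity results}
In the next three theorems $u$ is any renormalized solution of a system satisfying (H1)--(H3). We write
\[
I(r)=I(z_0;r)=r^{-d}\int_{\Cc_r(z_0)}\Ii .
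\]

\begin{theorem}[$\epsilon$-regularity]\label{thm_eps}
For every $M\ge1$ there are $\epsilon_0,r_0,C>0$, independent of $u$ and $z_0\in\Lambda$, with the following property. If
\[
r\le r_0,\qquad \fint_{\Cc_r(z_0)}\br u^q\le M,\qquad I(z_0;r)\le\epsilon_0,
\]
then $z_0\notin\Sigma$ and $\|u\|_{L^\infty(\Cc_{r/4})}+r^{1/4}[u]_{C^{0,1/4}(\Cc_{r/4})}\le C$.
\end{theorem}

\begin{theorem}[Singular set and large times]\label{thm_sing}
We have $\dim\Sigma\le d$. If $C_f=0$, then conclusion (iii) of Theorem \ref{thm_RD} holds.
\end{theorem}

\begin{theorem}[Polynomial reactions]\label{thm_poly}
Let $A$ be constant and diagonal, $\sigma=0$, and $|f(y)|\le C\br y^p$ with $p>1$. If $0<\gamma<2/(p-1)$ and $\limsup_{r\to0}r^\gamma I(z_0;r)<\infty$, then $z_0\notin\Sigma$. Consequently, conclusion (ii) of Theorem \ref{thm_RD} holds.
\end{theorem}

\subsection{Strategy of the proofs: A Campanato iteration and a De Giorgi iteration}
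Theorem \ref{thm_eps} follows by iterating a decay estimate for the excess
\[
E(z_0;r,b)=\fint_{\Cc_r(z_0)}\Psi(|u-b|)+r .
\]

\begin{prop}[Excess decay]\label{prop_decay}
For every $M\ge1$ there is $C_*$ such that for every $\tau\in(0,1/4)$ there is $\epsilon_*>0$ with the following property. If $b\in[0,\infty)^n$, $|b|\le M$ and $E=E(z_0;r,b)\le\epsilon_*$, then there is $b'\in[0,\infty)^n$ with
\[
|b'-b|\le C_*E^{1/2},\qquad \fint_{\Cc_{\tau r}(z_0)}\Psi(|u-b'|)\le C_*\tau^2E .
\]
\end{prop}

The mechanism is as follows. Proposition \ref{prop_glued} yields a Caccioppoli inequality, and by \eqref{sobolev} the set where $u$ is far from $b$ then contributes only $O(E^{1+\theta})$ to the excess. What remains is a truncation of $u$, which by \eqref{renorm} nearly solves the system frozen at $b$.

For Theorem \ref{thm_sing} we must also show that the means of $u$ stay bounded as $r\to0$. There is no usable equation for $u$ itself, but the one-sided entropy inequality suffices. For Theorem \ref{thm_poly} we let the means grow like a power of $1/r$, and run a De Giorgi iteration with a second choice of $g$ and $\xi$ that loses only logarithms.

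\section{Proof of Proposition \ref{prop_glued}: Entropy condition for the glued entropy}\label{sec_glued}

\emph{Step 1: The shift.} Let $y\in(0,\infty)^n$ and split $\rho=\rho'+\rho''$ with
\[
\frac{\rho_i'}{y_i}=\frac{\rho_i''}{\epsilon}=\frac{\rho_i}{y_i+\epsilon}.
\]
Then $h_\epsilon''\rho=h''\rho'$, and therefore
\[
\rho\cdot h_\epsilon''A\rho=\rho'\cdot h''A\rho'+\frac1\epsilon\sum_i\pi_iA_{ii}(\rho_i'')^2+\sum_{i\ne j}\pi_i\frac{A_{ij}}{y_i}\rho_i'\rho_j'' .
\]
By (H2), the first term is at least $c\br y^{\sigma-1}|\rho'|^2$, and $\pi_iA_{ii}\ge c$. By (H1) and $\sigma\le1$, the modulus of the last sum is at most $\frac c2\br y^{\sigma-1}|\rho'|^2+C|\rho''|^2$. For small $\epsilon$ this proves \eqref{shift}, which extends to $[0,\infty)^n$ by continuity. We keep this $\epsilon$ fixed.

\emph{Step 2: Proof of (C1).} In this step the constants do not depend on $L$. We have $\partial_ik=\pi_i\log(1+\epsilon/y_i)-\partial_ih_\epsilon(b)$, so
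\[
|\partial_ik|\lesssim1+y_i^{-1/2},\qquad |k|\lesssim\br y .
\]
By \eqref{glaeser},
\[
|\xi'|\lesssim\frac{\sqrt{1-\xi}}{\br y\log L},\qquad|\xi''|\lesssim\frac1{\br y^2\log L}.
\]
Using \eqref{vector} for $k'$, the contribution of the bracket in \eqref{derivs} to $\rho\cdot H_b''A\rho$ has modulus at most
\[
\frac{C}{\log L}\br y^{\sigma-1}|\rho|\Big(|\rho|+\sqrt{1-\xi}\sum_i\frac{|\rho_i|}{\sqrt{y_i}}\Big)\le\frac{C}{\log L}N_\xi .
\]
By \eqref{shift} and (H2), the other two terms contribute at least a fixed positive multiple of $N_\xi$. This gives (C1) for large $L$. We fix $L$ so large that, in addition, $w\ge1$, $\br y\lesssim w$ and $h\gtrsim\ell\br y$ wherever $\br y\ge L$.

\emph{Step 3: Proof of (C2) and (C3).} On the compact support of $\xi$, the functions $g$, $w^2$ and $\Psi(w)$ are comparable, $f$ and $A$ are bounded, and $|\rho|^2\lesssim N_\xi$. There we also have $|\xi g'+k\xi'|\lesssim w$, because $\xi'=0$ for $w<1$. On the support of $1-\xi$ we have $\ell w\lesssim h$ and $1+h\lesssim\ell^2\br y^{1+\sigma}\lesssim\Psi(w)$. Hence \eqref{flux} gives
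\[
(1-\xi)^2|h'\cdot A\rho|^2\lesssim\Psi(w)(1-\xi)N\le\Psi(w)N_\xi .
\]
Inserting these bounds in \eqref{glue}--\eqref{defF} proves (C2) and (C3). \qed

\section{Proofs of the main results: Theorems \ref{thm_RD} and \ref{thm_SKT}}\label{sec_examples}

\begin{proof}[Proof of Theorem \ref{thm_RD}]
Take $\pi_i=1$ and $\sigma=0$. Condition (H1) is clear, and (H3) with $C_f=0$ is \eqref{RD_entropy}. Condition (H2) follows from $\sum_i\rho_i^2/y_i\ge|\rho|^2/\br y$. Now apply Theorems \ref{thm_sing} and \ref{thm_poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_SKT}]
Here $A_{ij}(y)=\delta_{ij}(a_{i0}+\sum_ma_{im}y_m)+a_{ij}y_i$, so (H1) holds with $\sigma=1$. With $c_{ij}=\pi_ia_{ij}$,
\[
\rho\cdot h''A\rho=\sum_i\Big(\frac{\pi_ia_{i0}}{y_i}+2c_{ii}\Big)\rho_i^2
+\sum_{i<j}\Big(c_{ij}\frac{y_j}{y_i}\rho_i^2+c_{ji}\frac{y_i}{y_j}\rho_j^2+(c_{ij}+c_{ji})\rho_i\rho_j\Big).
\]
As in \cite{CDJ}, each term of the last sum is at least $-\frac12(\sqrt{c_{ij}}-\sqrt{c_{ji}})^2(\rho_i^2+\rho_j^2)$. Thus \eqref{SKT_cond} implies (H2). Since (H3) is assumed, Theorem \ref{thm_sing} applies.
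\end{proof}

\section{Local entropy inequality and Caccioppoli-type estimate}\label{sec_cacc}

Almost everywhere on $\{u_i=0\}$ we have $\nabla u_i=0$ and, by (H1), $(A(u)\nabla u)_i=0$. On this set, any product containing one of these factors is taken to be zero. With this convention our pointwise inequalities in $(y,\rho)$ apply to $(u,\nabla u)$ almost everywhere, as one sees by letting $y_i\to0$ with $\rho_i=0$.

We first show that every renormalized solution satisfies a local entropy inequality. The global inequality for $H=h$ is derived in a similar way in \cite{F2,CJ2}.

\begin{lemma}\label{lem_local}
Let $H$ be of the form \eqref{glue}, with $H\ge0$ and $\rho\cdot H''A\rho\ge0$ on $(0,\infty)^n$. Then
\begin{equation}\label{local}
\partial_tH(u)-\nabla\cdot\big(H'(u)\cdot A(u)\nabla u\big)+\nabla u:H''(u)A(u)\nabla u\le F(u),
\end{equation}
and the third term is locally integrable on $\Lambda$.
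\end{lemma}

\begin{proof}
For large $R$, define $\Theta_R$ by $\Theta_R(s)=s$ for $s\le R$ and $\Theta_R'(s)=\chi(\log s/\log R)$ for $s>R$. Then
\begin{equation}\label{Theta}
0\le\Theta_R'\le1,\qquad |\Theta_R''(s)|\lesssim\frac{\mathbf 1_{\{s\ge R\}}}{s\log s}.
\end{equation}
For $\delta\in(0,1/2)$ let $H^\delta=\xi g+(1-\xi)h_\delta$. The function $\Theta_R(H^\delta)$ is admissible, and its derivative is supported in a compact set $K_R$ that does not depend on $\delta$. We use it in \eqref{renorm} and first let $\delta\to0$.

On $\{u\in K_R\}$ we have
\[
|\nabla u_i|+|(A(u)\nabla u)_i|\le C_R\sqrt{u_i\Ii},\qquad
|\partial_iH^\delta(u)|\le C_Ru_i^{-1/2},\qquad|\partial_i\partial_jH^\delta(u)|\le C_R(u_iu_j)^{-1/2}.
\]
The terms containing $\nabla u$ therefore converge by dominated convergence. For the reaction term we apply (H3) at the point $y+\delta(1,\dots,1)$ and use that $f$ is locally Lipschitz. This gives
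\[
h_\delta'(y)\cdot f(y)\le C_f(1+h_\delta(y))+C_R\,\delta|\log\delta|\qquad\text{on }K_R.
\]
In the limit, with $\Theta_R$ and its derivatives evaluated at $H(u)$,
\[
\partial_t\Theta_R-\nabla\cdot(\Theta_R'\,H'\cdot A\nabla u)+\Theta_R'\,\nabla u:H''A\nabla u
\le\Theta_R'F-\Theta_R''\,(H'\cdot\nabla u)\cdot(H'\cdot A\nabla u).
\]

Now let $R\to\infty$. For large $R$ we have $H=h$ on $\{H\ge R\}$, and there $h\log h\gtrsim\ell^2\br y$. By \eqref{flux} and \eqref{Theta}, the last term is bounded by $C\,\Ii\,\mathbf 1_{\{H(u)\ge R\}}$, which tends to zero in $L^1_{\rm loc}(\Lambda)$. The functions $H(u)$, $F(u)$ and $H'\cdot A\nabla u$ are locally integrable, so dominated convergence applies to the corresponding terms. Fatou's lemma applies to the remaining one.
\end{proof}

Taking $\xi=0$ and using (H2), we obtain
\begin{equation}\label{local_h}
\partial_th(u)-\nabla\cdot\big(h'(u)\cdot A(u)\nabla u\big)+c\,\Ii\le C_f(1+h(u)).
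\end{equation}
Test functions depending only on $t$ show that $\int_\Omega h(u(t))$ is essentially bounded on compact subsets of $(0,\infty)$.

\begin{lemma}[Caccioppoli-type estimate]\label{lem_cacc}
Let $H\ge0$ be of the form \eqref{glue}. Suppose that a function $W(y)\ge0$ and a form $\mathcal N(y,\rho)=\sum_i n_i(y)\rho_i^2\ge0$ satisfy
\[
\rho\cdot H''A\rho\gtrsim\mathcal N,\qquad H\lesssim W,\qquad|H'\cdot A\rho|^2\lesssim W\mathcal N,\qquad F\lesssim r^{-2}W .
\]
Then, for $r/2\le r'<r''\le r$,
\[
\esssup_{\Gamma_{r'}}\int_{\Omega_{r'}}H(u)+\int_{\Cc_{r'}}\mathcal N(u,\nabla u)\lesssim\frac1{(r''-r')^2}\int_{\Cc_{r''}}W(u).
\]
The constant depends only on $d$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(B_{r''}(x_0)\times\Gamma_{r''};[0,1])$ with $\zeta=1$ on $\Cc_{r'}$ and $|\nabla\zeta|^2+|\partial_t\zeta|\lesssim(r''-r')^{-2}$. Test \eqref{local} with $\zeta^2$ times smooth approximations of $\mathbf 1_{\{t<t_1\}}$. For a.e.\ $t_1$,
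\[
\int_\Omega\zeta^2H(u)\Big|_{t=t_1}+\iint_{t<t_1}\zeta^2\mathcal N
\lesssim\iint_{t<t_1}\Big(\zeta|\nabla\zeta|\sqrt{W\mathcal N}+\big(|\partial_t\zeta|+r^{-2}\zeta^2\big)W\Big).
\]
Since $\mathcal N(u,\nabla u)$ is locally integrable by Lemma \ref{lem_local}, Young's inequality finishes the proof.
\end{proof}

Let $|b|\le M$, $w=|u-b|$ and $E=E(z_0;r,b)$. As $\min\{w,1\}\le r^{-2}\Psi(w)+r^2$, Proposition \ref{prop_glued} allows us to take $H=H_b$, $\mathcal N=N_\xi$ and $W=\Psi(w)+r^4$. We find
\begin{equation}\label{cacc}
\esssup_{\Gamma_{r/2}}\fint_{\Omega_{r/2}}\min\{w^2,\ell w\}+r^2\fint_{\Cc_{r/2}}\br u^{\sigma-1}|\nabla u|^2\lesssim E .
\end{equation}
The function $G=w(1+w)^{(\sigma-1)/2}$ satisfies $G^2\le\Psi(w)$ and $|\nabla G|^2\lesssim\br u^{\sigma-1}|\nabla u|^2$. Hence \eqref{sobolev} with $m=\min\{w^2,w\}$ yields
\begin{equation}\label{higher}
\fint_{\Cc_{r/2}}\Big(w^{2+2\theta}\mathbf 1_{\{w\le1\}}+\Psi(w)\mathbf 1_{\{w>1\}}\Big)\lesssim E^{1+\theta}.
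\end{equation}

\section{Argument for Proposition \ref{prop_decay}: Decay of the excess}\label{sec_decay}

The constant $C_*$ will be determined at the end. Suppose that the claim fails for some $\tau$. Then it fails along a sequence of solutions, points $(x_j,t_j)$, radii $r_j$ and states $b_j\to b$ whose excesses $E_j$ tend to zero. In particular $r_j\le E_j\to0$.

Let $u_j$ be the $j$-th solution evaluated at $(x_j+r_jx,t_j+r_j^2t)$. It is a renormalized solution on $\Omega^j=(\Omega-x_j)/r_j$ with reaction $r_j^2f$. Along a subsequence, $\Omega^j$ converges locally to a set $\Omega^\infty$ that is either $\R^d$ or a half-space whose closure contains $0$. Write $Q_s=B_s\times(-s^2,s^2)$, and let $Q_s^j$ and $Q_s^\infty$ be the parts of $Q_s$ lying over $\Omega^j$ and $\Omega^\infty$.

\emph{Step 1: Compactness.} Put $\phi(y)=\chi(|y|)y$ and
\[
w_j=|u_j-b_j|,\qquad v_j=E_j^{-1/2}\phi(u_j-b_j),\qquad Z_j=E_j^{-1/2}\mathbf 1_{\{w_j\le2\}}\nabla u_j .
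\]
By \eqref{cacc} and \eqref{higher}, $Z_j$ is bounded in $L^2(Q^j_{1/2})$ and $v_j$ is bounded in $L^{2+2\theta}(Q^j_{1/2})$, with bounds independent of $\tau$. Applying \eqref{renorm} to the components of $\phi(\cdot-b_j)$ gives
\[
\nabla v_j=\phi'Z_j,\qquad \partial_tv_j-\nabla\cdot\big(\phi'A(u_j)Z_j\big)=e_j,\qquad
\|e_j\|_{L^1(Q^j_{1/2})}\lesssim E_j^{1/2}+r_j^2E_j^{-1/2}\to0 .
\]
On each ball compactly contained in $\Omega^\infty\cap B_{1/2}$, the sequence $v_j$ is thus bounded in $L^2_tH^1_x$, and $\partial_tv_j$ is bounded in $L^1_tH^{-s}_x$ for large $s$. By \cite[Corollary 4]{Si} it is precompact in $L^2$ there. Together with the $L^{2+2\theta}$ bound, this gives a subsequence and a function $v$ such that
\[
\mathbf 1_{\Omega^j}v_j\to\mathbf 1_{\Omega^\infty}v\ \text{ strongly},\qquad
\mathbf 1_{\Omega^j}\nabla v_j\rightharpoonup\mathbf 1_{\Omega^\infty}\nabla v\ \text{ weakly in }L^2(Q_{1/2}).
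\]

\emph{Step 2: The frozen system.} Since $w_j\to0$ in measure, the bounded matrices $\phi'A(u_j)-A(b)\phi'$ tend to zero in $L^2$. Hence $\phi'A(u_j)Z_j-A(b)\nabla v_j\to0$ in $L^1$. So $v$ is a weak solution of
\[
\partial_tv=A(b)\Delta v\quad\text{in }Q^\infty_{1/2},
\]
with zero flux through $\partial\Omega^\infty$. By even reflection, $v$ extends to a solution in $Q_{1/2}$ with $\|v\|_{L^2}\lesssim1$.

Let $B=h_\epsilon''(b)^{1/2}$. The function $Bv$ solves a system with the constant matrix $BA(b)B^{-1}$, which by \eqref{shift} is positive definite, uniformly for $|b|\le M$. The interior estimates for such systems give
\[
|v|+|\nabla v|+|\partial_tv|\le C_1\quad\text{in }Q_{1/4},
\]
where $C_1$ depends on $M$ but not on $\tau$ or $C_*$.

\emph{Step 3: Conclusion.} Let $b_j'$ be the componentwise positive part of $b_j+E_j^{1/2}v(0)$. Taking positive parts does not increase the distance to $b_j$ or to $u_j$. So $|b_j'-b_j|\le C_1E_j^{1/2}\le1$ for large $j$, and
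\[
\Psi(|u_j-b_j'|)\le 2E_j|v_j-v(0)|^2+8\,\Psi(w_j)\mathbf 1_{\{w_j>1\}},
\]
where we used $q\le3$. By \eqref{higher}, the integral of the last term is $O(E_j^{1+\theta})$. Therefore
\[
\limsup_{j\to\infty}\frac1{E_j}\fint_{Q^j_\tau}\Psi(|u_j-b_j'|)\le2\fint_{Q_\tau^\infty}|v-v(0)|^2\le8C_1^2\tau^2 .
\]
For $C_*>C_1+8C_1^2$ this is a contradiction. \qed

\section{Proof of Theorem \ref{thm_eps}: $\epsilon$-regularity}\label{sec_eps}

\emph{Step 1: The excess is small.} We may assume $\epsilon_0\le1$. Estimate \eqref{cacc} with $b=0$ bounds $\fint_{\Omega_{r/2}}\ell\br u$ uniformly on $\Gamma_{r/2}$. Then \eqref{sobolev} with $G=\br u^{(1+\sigma)/2}$ and $m=\ell\br u$ gives
\begin{equation}\label{ui}
\fint_{\Cc_{r/2}}\ell^\theta\br u^q\lesssim1 .
\end{equation}
Let $\phi$ be admissible. Testing \eqref{renorm} with $\eta_{r/2}$ shows that the essential oscillation of $[\phi(u)]_{r/2}$ on $\Gamma_{r/2}$ is at most $C_\phi(I(r)^{1/2}+I(r)+r^2)$. With the spatial Poincar\'e inequality,
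\[
\fint_{\Cc_{r/2}}\Big|\phi(u)-\fint_{\Cc_{r/2}}\phi(u)\Big|\le C_\phi\big(\epsilon_0^{1/2}+r_0^2\big).
\]
Let $b=\fint_{\Cc_{r/2}}u$, so that $|b|\le M'$ with $M'$ determined by $M$. Taking $\phi(y)=\chi(|y|/R)y$, we obtain
\[
\fint_{\Cc_{r/2}}|u-b|\le CR^{1-q}+C_R\big(\epsilon_0^{1/2}+r_0^2\big).
\]
On the other hand, splitting at $\br u=R'$ and using \eqref{ui},
\[
\fint_{\Cc_{r/2}}\Psi(|u-b|)\le C_{R'}\fint_{\Cc_{r/2}}|u-b|+C(\log R')^{-\theta}.
\]
Choosing first $R'$, then $R$, and then $\epsilon_0$ and $r_0$, we can make $E(z_0;r/2,b)$ as small as we wish. The same then holds for $E(z;r/4,b)$, uniformly for $z\in\overline{\Cc_{r/4}(z_0)}$.

\emph{Step 2: Iteration.} Apply Proposition \ref{prop_decay} with $M'+1$ in place of $M$, and fix $\tau$ with $C_*\tau^2+\tau\le\tau^{1/2}$. By Step 1 we may assume that $E_0=E(z;r/4,b)$ satisfies $E_0\le\min\{\epsilon_*,1\}$ and $C_*E_0^{1/2}\le1-\tau^{1/4}$. By induction we obtain states $b_0=b,b_1,b_2,\dots$ with
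\[
E(z;\tau^jr/4,b_j)\le\tau^{j/2}E_0,\qquad|b_{j+1}-b_j|\le C_*\tau^{j/4}E_0^{1/2},\qquad|b_j|\le M'+1 .
\]
Since $s\le\Psi(s)^{1/2}+\Psi(s)$, the mean of $|u-b_j|$ over $\Cc_{\tau^jr/4}(z)$ is at most $2\tau^{j/4}$. Campanato's characterization of H\"older spaces gives the stated bounds.

\emph{Step 3: Higher regularity.} Near $z_0$ the solution is now bounded and H\"older continuous. By \eqref{renorm} it is a weak solution of \eqref{system} there, with $\nabla u\in L^2$. Set $B=h_\epsilon''(u(z_0))^{1/2}$. Then $Bu$ solves a linear system with bounded right-hand side, whose matrix $BA(u)B^{-1}$ is H\"older continuous and, by \eqref{shift}, positive definite near $z_0$.

The linear theory in divergence form (\cite{Cam}; see also \cite[Theorem 3.2]{GS}) shows that $\nabla u$ is H\"older continuous. At the boundary one first reflects evenly in normal coordinates, which keeps the coefficients H\"older continuous. The system now reads $\partial_tu-A(u)\Delta u=\tilde f$, $\partial_\nu u=0$, with $\tilde f$ H\"older continuous. By Schauder theory \cite[Chapter VII]{LSU}, $u$ is classical near $z_0$, and smooth if $f$ is. \qed

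\section{Proof of Theorem \ref{thm_sing}: The singular set and large times}\label{sec_sing}

\subsection{Growth of the local entropy}
Fix $z_0\in\Lambda$. In this subsection the constants may also depend on $u$ and $z_0$. For small $r$ we define the finite quantities
\[
S(r)=1+\esssup_{t\in\Gamma_r}\,[h(u)]_r(t),\qquad P(r)=\fint_{\Cc_r}\ell^2\br u^{1+\sigma}.
\]

\begin{lemma}\label{lem_growth}
For all small $r$,
\begin{align}
P(r)&\le C|\log r|^2\big(S(2r)^{1+\sigma}+I(r)\big),\label{P}\\
S(r/2)&\le S(r)+C\big(I(r)P(r)\big)^{1/2}+Cr^2S(2r).\label{S}
\end{align}
\end{lemma}

\begin{proof}
For a.e.\ $t\in\Gamma_r$ we have $\fint_{\Omega_r}\br u\le CS(2r)$. The Poincar\'e inequality for $\br u^{(1+\sigma)/2}$ and Jensen's inequality give
\begin{equation}\label{Pbasic}
\fint_{\Cc_r}\br u^{1+\sigma}\le C\big(S(2r)^{1+\sigma}+I(r)\big).
\end{equation}
Where $\br u\le r^{-2(d+2)/\theta}$ we have $\ell\le C|\log r|$. Elsewhere
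\[
\ell^2\br u^{1+\sigma}\le C\br u^{q-\theta/2}\le Cr^{d+2}\br u^q,
\]
and the mean of the last expression over $\Cc_r$ is bounded because $u\in L^q$. This proves \eqref{P}.

By \eqref{flux}, the function $J=|\nabla h(u)|+|h'(u)\cdot A(u)\nabla u|$ satisfies
\[
r\fint_{\Cc_r}J\le C\big(I(r)P(r)\big)^{1/2}.
\]
Test \eqref{local_h} with $\eta_{r/2}$. For a.e.\ $t_1\in(t_0-r^2,t_0-r^2/4)$ and a.e.\ $t_2\in\Gamma_{r/2}$,
\[
[h(u)]_{r/2}(t_2)\le[h(u)]_{r/2}(t_1)+Cr\fint_{\Cc_r}J+Cr^2S(2r).
\]
By the Poincar\'e inequality,
\[
[h(u)]_{r/2}(t_1)\le[h(u)]_r(t_1)+Cr\fint_{\Omega_r}J(\cdot,t_1).
\]
Averaging over $t_1$ and taking the essential supremum over $t_2$ gives \eqref{S}.
\end{proof}

\subsection{Estimate on the Hausdorff dimension}
We use the following standard density lemma; see \cite{GG,GS}. If $\Ii\in L^1_{\rm loc}$ and $0<s<d+2$, then
\begin{equation}\label{density}
H^s\Big(\Big\{z_0:\ \limsup_{r\to0}r^{-s}\int_{\Cc_r(z_0)}\Ii>0\Big\}\Big)=0 .
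\end{equation}
Extending $\Ii$ by zero, we may include boundary points. It therefore suffices to show that $z_0\notin\Sigma$ whenever $I(r)\le r^\alpha$ for some $\alpha\in(0,1)$ and all small $r$.

Since $\sigma\le1$, Lemma \ref{lem_growth} then gives the linear recursion
\[
S(r/2)\le S(r)+C|\log r|\,r^{\alpha/2}S(2r).
\]
For small $r_1$, the numbers $T_j=\max_{i\le j}S(2^{-i}r_1)$ thus satisfy $T_{j+1}\le(1+Cj2^{-j\alpha/2})T_j$ for $j\ge1$. Hence they are bounded. By \eqref{sobolev} and \eqref{Pbasic},
\[
\fint_{\Cc_r}\br u^q\le CS(2r)^\theta\big(S(2r)^{1+\sigma}+I(r)\big).
\]
Along $r=2^{-j}r_1$ this is bounded by some $M$, while $I(r)\to0$. Theorem \ref{thm_eps} applies for large $j$. We conclude that $H^{d+\alpha}(\Sigma)=0$ for every $\alpha\in(0,1)$, so $\dim\Sigma\le d$.

\subsection{Regularity for large times}
Let $C_f=0$. By \eqref{local_h},
\[
\esssup_{t>1}\int_\Omega h(u(t))<\infty,\qquad\int_1^\infty\!\!\int_\Omega\Ii<\infty .
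\]
Put $G=\br u^{(1+\sigma)/2}$ and $O(t_0)=\Omega\times(t_0-1,t_0+1)$. For a.e.\ $t>1$ the spatial mean of $G$ is bounded by some $M_0$. By the Poincar\'e inequality on $\Omega$, the measure of $\{G>M_0+1\}\cap O(t_0)$ tends to zero as $t_0\to\infty$. By \eqref{sobolev} on $\Omega$, the integrals $\int_{O(t_0)}\ell^\theta\br u^q$ stay bounded, so $\br u^q$ is uniformly integrable on these sets. Consequently
\[
\int_{O(t_0)}\Big(\br u^q\,\mathbf 1_{\{G>M_0+1\}}+\Ii\Big)\to0\qquad\text{as }t_0\to\infty .
\]
Set $M=(M_0+1)^{2q}+1$ and fix a radius $r\le r_0(M)$. Since $\br u\le G^2$, the hypotheses of Theorem \ref{thm_eps} hold with this $r$ at every $(x_0,t_0)\in\Lambda$ with $t_0$ large. So $u$ is classical, bounded and uniformly H\"older continuous on $\overline\Omega\times(T_*,\infty)$ for some $T_*$.

By the Arzel\`a--Ascoli theorem, the time translates of $u$ are precompact in $C(\overline\Omega\times[-1,1])$. Their limits are constant in space, because $\int_{O(t_0)}|\nabla u|^2\to0$. This proves the last assertion. \qed

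\section{Proof of Theorem \ref{thm_poly}: Reactions of polynomial growth}\label{sec_DG}

In this section $A$ is constant and diagonal, $\sigma=0$, and $|f(y)|\le C\br y^p$. The main step is a local bound that requires only slightly more than an $L^1$ average, whatever the value of $p$.

\begin{prop}\label{prop_DG}
Let $0<\gamma_1<\gamma_2<2/(p-1)$. There is $r_2>0$, independent of $u$ and $z_0$, such that for $r\le r_2$
\[
\fint_{\Cc_r}\ell^2\br u\le r^{-\gamma_1}\qquad\Longrightarrow\qquad\max_iu_i\le2r^{-\gamma_2}\quad\text{a.e.\ in }\Cc_{r/2}.
\]
\end{prop}

\begin{proof}
Set
\[
\lambda=r^{-\gamma_2},\qquad L=\lambda\log^3\lambda,\qquad\lambda_j=(2-2^{-j})\lambda,\qquad Y_j=\{y:\ \max_iy_i>\lambda_j\}.
\]
We take $r$ so small that $L\ge2\lambda$, that $h_i'\ge1$ on $[\lambda,\infty)$, and that
\begin{equation}\label{subcritical}
L^p\log\lambda\le r^{-2}\lambda .
\end{equation}
This is possible because $\gamma_2(p-1)<2$. The constants below do not depend on $r$ or $j$.

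\emph{Step 1: Entropies that vanish below the level $\lambda_j$.} Let $\kappa_j$ be smooth and nondecreasing, with $\kappa_j=0$ on $[0,\lambda_j]$ and $\kappa_j=1$ on $[\lambda_{j+1},\infty)$. Define $H$ by \eqref{glue} with
\[
g(y)=\sum_i\int_0^{y_i}\kappa_j(s)h_i'(s)\,ds,\qquad\xi(y)=\prod_m\chi(y_m/L).
\]
In contrast with \eqref{choice}, no linear function is subtracted for large $y$. This is why $L$ need only exceed $\lambda$ by a logarithmic factor. Since $0\le g\le h$, and $H=0$ outside $Y_j$,
\begin{equation}\label{DG1}
\big(\max_iy_i-\lambda_{j+1}\big)_+\le H\lesssim W:=\ell^2\br y\,\mathbf 1_{Y_j}.
\end{equation}
The derivative $\partial_ik=-(1-\kappa_j(y_i))h_i'(y_i)$ vanishes for $y_i\ge2\lambda$. Hence
\[
|k|\lesssim\lambda\log\lambda,\qquad\sqrt{y_i}\,|\partial_ik|\lesssim\sqrt\lambda\log\lambda .
\]

Put $\omega_i=\xi\kappa_j(y_i)+1-\xi$ and $\mathcal N=\sum_i\omega_i\rho_i^2/y_i$. As $A$ is diagonal and $\kappa_j'h_i'\ge0$, the terms $\xi g''+(1-\xi)h''$ in \eqref{derivs} contribute at least $c\,\mathcal N$ to $\rho\cdot H''A\rho$.

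A derivative of $\xi$ involving the variable $y_m$ can be nonzero only if $L\le y_m\le2L$. In that case $\omega_m=1$ and $|\rho_m|\le\sqrt{2L\mathcal N}$. Using \eqref{glaeser} and $\omega_i\ge1-\xi$, we find
\begin{gather*}
|\xi'\cdot\rho|+|\xi'\cdot A\rho|\lesssim\sqrt{1-\xi}\,\sqrt{\mathcal N/L},\qquad|\rho\cdot\xi''A\rho|\lesssim\mathcal N/L,\\
\sqrt{1-\xi}\,\big(|k'\cdot\rho|+|k'\cdot A\rho|\big)\lesssim\sqrt{\lambda\mathcal N}\,\log\lambda .
\end{gather*}
The contribution of the bracket in \eqref{derivs} therefore has modulus at most $C(\log\lambda)^{-1/2}\mathcal N$. For small $r$ we obtain
\begin{equation}\label{DG2}
\rho\cdot H''A\rho\gtrsim\mathcal N .
\end{equation}

Next, $\partial_iH=\omega_ih_i'+k\,\partial_i\xi$ vanishes outside $Y_j$. We have $\sqrt{y_i}|h_i'|\lesssim\ell\br y^{1/2}$ and $|k||\xi'\cdot A\rho|\lesssim\sqrt{\lambda\mathcal N}$, while $W\ge\lambda$ on $Y_j$. It follows that
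\begin{equation}\label{DG3}
|H'\cdot A\rho|^2\lesssim W\mathcal N .
\end{equation}
Finally, on the support of $\xi$ we have $|f|\lesssim L^p$ and $|\xi g'+k\xi'|\lesssim\log\lambda$. By \eqref{subcritical},
\begin{equation}\label{DG4}
F\lesssim\big(L^p\log\lambda+\ell\br y\big)\mathbf 1_{Y_j}\lesssim r^{-2}W .
\end{equation}

\emph{Step 2: Iteration.} Let $s_j=(1+2^{-j})r/2$ and
\[
U_j=r^{-d-2}\int_{\Cc_{s_j}}\ell^2\br u\,\mathbf 1_{\{u\in Y_j\}},\qquad
G=\Big(\max_i\sqrt{u_i}-\sqrt{\lambda_{j+1}}\Big)_+ .
\]
Then $G^2\le H(u)$ and $|\nabla G|^2\le\mathcal N(u,\nabla u)$. By \eqref{DG1}--\eqref{DG4}, Lemma \ref{lem_cacc} applies with $r'=s_{j+1}$ and $r''=s_j$. Combined with \eqref{sobolev} for $m=G^2$, it gives
\[
r^{-d-2}\int_{\Cc_{s_{j+1}}}G^{2+2\theta}\lesssim(4^jU_j)^{1+\theta}.
\]
On $\{u\in Y_{j+2}\}$ we have $G^2\gtrsim4^{-j}\br u$ and $\ell^2\lesssim\br u^\theta\lambda^{-\theta}\log^2\lambda$. Hence
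\[
U_{j+2}\le C^{j+1}\lambda^{-\theta}\log^2\lambda\;U_j^{1+\theta}.
\]
The numbers $V_j=\lambda^{-1}(\log\lambda)^{2/\theta}U_{2j}$ thus satisfy $V_{j+1}\le C^{j+1}V_j^{1+\theta}$, and they tend to zero if $V_0$ is below a fixed threshold. This holds for small $r$, since $V_0\lesssim r^{\gamma_2-\gamma_1}|\log r|^{2/\theta}$. Therefore $\{\max_iu_i>2\lambda\}\cap\Cc_{r/2}$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Suppose that $I(r)\le Cr^{-\gamma}$ for $r\le r_1$, with $r_1$ small, and put
\[
T_j=2^{j\gamma}+\max_{i\le j}S(2^{-i}r_1).
\]
Lemma \ref{lem_growth} with $\sigma=0$ gives, for $j\ge1$,
\[
T_{j+1}\le(1+C4^{-j})T_j+Cj2^{j\gamma/2}T_j^{1/2},\qquad\text{so}\qquad
T_{j+1}^{1/2}\le(1+C4^{-j})T_j^{1/2}+Cj2^{j\gamma/2}.
\]
Thus $T_j\le Cj^22^{j\gamma}$, and \eqref{P} yields $P(r)\le C|\log r|^4r^{-\gamma}$ along $r=2^{-j}r_1$.

Choose $\gamma<\gamma_1<\gamma_2<2/(p-1)$. By Proposition \ref{prop_DG}, $u$ is bounded near $z_0$. There each $u_i$ solves a heat equation with bounded right-hand side and Neumann boundary condition, so it is H\"older continuous. Step 3 of Section \ref{sec_eps} shows that $z_0\notin\Sigma$.

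If $2/(p-1)\le d$, then \eqref{density} gives $H^{d-\gamma}(\Sigma)=0$ for every $\gamma\in(0,2/(p-1))$, and hence $\dim\Sigma\le d-2/(p-1)$. If $2/(p-1)>d$, we may take $\gamma=d$. The hypothesis then holds at every point because $\Ii$ is integrable, and $\Sigma$ is empty.
\end{proof}

\end{document}
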